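# A short proof of the Fehér–Kőműves formulas for second order Thom–Boardman singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Kőműves found closed Schur expansions for the Thom polynomials of $\Sigma^{i,j}$ in relative codimension $1-i$ and of $\Sigma^{i,1}$ in every relative codimension. We derive both, in full generality, from the push-forward formula for a projective bundle and elementary operations on determinants. We assume no degeneracy locus formula, no stability theorem and no theory of supersymmetric polynomials.

## 1. Introduction

### The theorem

Let $A=\mathbb C^n$, $B=\mathbb C^p$, and let
$$J=\operatorname{Hom}(A,B)\oplus\operatorname{Hom}(\operatorname{Sym}^2A,B)$$
be the space of 2-jets. For $\alpha=(\alpha_1,\alpha_2)\in J$ put
$$\operatorname{rad}\alpha=\{v\in\ker\alpha_1:\ \alpha_2(v\cdot\ker\alpha_1)\subset\operatorname{im}\alpha_1\}.$$
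The Thom–Boardman set $\Sigma^{i,j}\subset J$ is defined by $\dim\ker\alpha_1=i$ and $\dim\operatorname{rad}\alpha=j$. Its Thom polynomial $[\Sigma^{i,j}]$ is the class of its closure in the integral $\mathrm{GL}(A)\times\mathrm{GL}(B)$-equivariant cohomology of $J$. Put
$$r=p-n,\qquad h=r+i.$$

For a virtual bundle $E$ and any finite integer sequence $\gamma$, let
$$\Delta_\gamma(E)=\det\big[c_{\gamma_a-a+b}(E)\big]_{a,b},$$
where $c_0=1$ and $c_m=0$ for $m<0$. Trailing zeros of $\gamma$ do not change this determinant. For a partition $\lambda$ with conjugate $\widetilde\lambda$, put $s_\lambda(E)=\Delta_{\widetilde\lambda}(E)$. We write $h^i$ for $(h,\dots,h)$ with $i$ entries, a comma for concatenation, and $+$ for entrywise addition. Finally, put ${N\brace m}=\sum_{l=0}^m\binom Nl$ and
$$E_{\lambda/\mu}(i)=\det\left[\binom{\lambda_a+i-a}{\mu_b+i-b}\right]_{a,b=1}^i,\qquad
F_{\lambda/\mu}(i)=\det\left[{\lambda_a+i-a\brace \mu_b+i-b}\right]_{a,b=1}^i .$$

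**Theorem** (Fehér–Kőműves [FK]).

**(a)** *Let $0\le j\le i$ and $r=1-i$. Put $\delta=(j,j-1,\dots,1)$ and $d=i+\binom{j+1}2$. Then*
$$[\Sigma^{i,j}]=\sum_{\mu\subset\delta}2^{|\mu|-j(j-1)/2}\,E_{\delta/\mu}(i)\;s_{(d-|\mu|,\widetilde\mu)}(B-A).$$

**(b)** *Let $i\ge1$ and $h=r+i\ge0$. Then*
$$[\Sigma^{i,1}]=\sum_{\substack{\nu\subset h^i,\ \ell(\mu)\le i\\ |\nu|-|\mu|=i-1}}F_{\nu/\mu}(i)\;s_{(i^h+\complement\widetilde\nu,\ \widetilde\mu)}(B-A),$$
*where $(\complement\widetilde\nu)_b=i-\widetilde\nu_{h+1-b}$ for $1\le b\le h$.*

*All coefficients in both formulas are nonnegative.*

### Previous work

Ronga [Ro] expressed $[\Sigma^{i,j}]$ as a push-forward and evaluated it for $\Sigma^{1,1}$. The proof of the Theorem in [FK] has three stages.

1. It restricts to $n=i$, using Damon's stability theorem, the description of the kernel of this restriction [Pr], and the factorization formula for supersymmetric Schur functions.
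2. It proves that the coefficients lost in the restriction vanish, using Ronga's formula, the Gysin formula for Grassmann bundles, and the Littlewood–Richardson rule.
3. It computes the restricted class, using the twisted symmetric degeneracy locus formula [HT, JLP] for (a) and the Giambelli–Thom–Porteous formula for (b). It then applies Lascoux's tensor product formulas [La1] and, for (b), resums the resulting determinants.

Localization methods were later developed by Fehér–Rimányi [FR] and in Kőműves's thesis [Kő]. Kazarian [Ka] obtained rational generating functions for a large class of Thom polynomials, including those of $\Sigma^{i,j}$, from the non-associative Hilbert scheme. Fehér–Matszangosz [FM, §11] place formula (a), which they quote from [FK], in a general theory of Thom series in negative relative codimension. Schur positivity for all stable singularity classes is due to Pragacz–Weber [PW].

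The proof in [FK] is the simplest complete proof of both closed formulas known to me, and it is the one I compare with in detail. I have not made a line-by-line comparison with [Kő] or with the worked examples in [FR, Ka].

### What is new

The contribution is the proof, which simplifies the argument in three places.

* **Stages 1 and 2 disappear.** One lemma, proved by column operations, is applied twice to a resolution of $\overline{\Sigma^{i,j}}$. The resulting determinants are already indexed by partitions. No coefficient is lost, so no vanishing theorem is needed.
* **The determinants $F_{\nu/\mu}$ arise directly.** They are the Schur coefficients of $s_\nu(1+x)/\prod_a(1-x_a)$, and this series computes the required push-forward. No tensor product formula or resummation is needed.
* **The staircase in (a) comes from the same lemma.** In a short induction, every unwanted determinant has two equal rows or a zero row. This replaces the appeal to the symmetric degeneracy locus formula.

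Several ingredients are classical, although we prove all of them. The resolution is a form of Ronga's construction; compare also [FR, Ka]. Lemma 1 is a case of the push-forward formula of Józefiak–Lascoux–Pragacz [JLP, Pr]. Its proof uses towers of projective bundles, as in [DP], and the column operation of [La2, Lemma 1.4.1]. Working with relative Chern classes at every step is also a feature of [Ka]. Proposition 2 carries the same information as [FK, Corollary 4.3 and Proposition 4.4]. Identity (7) is Lascoux's, proved as in [Ma, I.3, Example 10]. Lemma 3 is the push-forward form of the formula of [HT, JLP].

### What is assumed

We use the formal properties of Chern classes and proper push-forward, the Cauchy–Binet formula, and the following two textbook facts. Let $E$ be a bundle of rank $n$, and let $x_1,\dots,x_n$ be the Chern roots of $E^*$. Thus $c(-E)=\prod_a(1-x_a)^{-1}$.

*Projective bundles* [Fu, Chapter 3]. Let $\pi$ be the projection of the bundle $\mathbb P(E)$ of lines $L\subset E$, and let $t=c_1(L^*)$. Then
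$$\pi_*t^m=c_{m-n+1}(-E)\quad(m\ge0),\qquad\qquad \prod_a(t-x_a)=0. \tag{1}$$

*Jacobi–Trudi* [Ma, I.3]. For a partition $\mu$ with at most $n$ parts,
$$\Delta_\mu(-E)=s_\mu(E^*)=s_\mu(x):=\frac{\det[x_b^{\mu_a+n-a}]}{\prod_{a<b}(x_a-x_b)}. \tag{2}$$

Pieri's rule is used only for the nonnegativity statement. We write $e$ for the top Chern class and omit pull-backs from the notation.

## 2. The push-forward lemma

**Lemma 1.** *Let $A,B$ be vector bundles of ranks $n,p$. Let $\pi$ be the projection of the Grassmann bundle $\operatorname{Gr}_i(A)$, with tautological subbundle $K$, and put $h=p-n+i\in\mathbb Z$. For every partition $\mu$ with at most $i$ parts and every integer sequence $\gamma$,*
$$\pi_*\Big(s_\mu(K^*)\,e(K^*\otimes B)\,\Delta_\gamma(B-A/K)\Big)=\Delta_{(h^i+\mu,\ \gamma)}(B-A).$$

*Proof.* First let $i=1$, $\mu=(m)$, $t=c_1(K^*)$ and $\gamma=(\gamma_1,\dots,\gamma_l)$. Write $c_q=c_q(B-A)$. Then $c_q(B-A/K)=c_q-tc_{q-1}$, so
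$$\Delta_\gamma(B-A/K)=\det\begin{pmatrix}1&t&\cdots&t^l\\ c_{\gamma_1-1}&c_{\gamma_1}&\cdots&c_{\gamma_1+l-1}\\ \vdots&\vdots&&\vdots\\ c_{\gamma_l-l}&c_{\gamma_l-l+1}&\cdots&c_{\gamma_l}\end{pmatrix}.$$
To see this, subtract from each column $t$ times the preceding one, working from right to left. Since $e(K^*\otimes B)=\sum_qc_q(B)t^{p-q}$, formula (1) gives
$$\pi_*\big(t^{m+b}e(K^*\otimes B)\big)=c_{h+m+b}.$$
Multiply the first row of the matrix by $t^me(K^*\otimes B)$ and push forward. The other rows come from the base, so the result is $\Delta_{(h+m,\gamma)}(B-A)$.

For general $i$, let $\varphi$ be the projection to $\operatorname{Gr}_i(A)$ of the bundle of complete flags $0=K_0\subset K_1\subset\dots\subset K_i=K$. Put
$$w=\prod_{a=1}^i c_1\big((K_a/K_{a-1})^*\big)^{\mu_a+i-a}.$$
The map $\pi\varphi$ is the tower of the projective bundles $\mathbb P(A/K_{a-1})$. Apply the case of lines for $a=i,i-1,\dots,1$. Step $a$ prefixes to the index sequence the entry $(p-n+a)+(\mu_a+i-a)=h+\mu_a$. Hence
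$$(\pi\varphi)_*\Big(w\,e(K^*\otimes B)\,\Delta_\gamma(B-A/K)\Big)=\Delta_{(h^i+\mu,\gamma)}(B-A).$$
The same identity, with $(K,0,\varnothing)$ in place of $(A,B,\gamma)$, says that $\varphi_*w=\Delta_\mu(-K)=s_\mu(K^*)$. The projection formula finishes the proof. ∎

## 3. The Schur expansion of $[\Sigma^{i,j}]$

Fix $0\le j\le i$. For a bundle $K$ of rank $i$, let $\tau$ be the projection of $\operatorname{Gr}_j(K)$, with tautological subbundle $R$. Put
$$S=R\cdot K=\ker\big(\operatorname{Sym}^2K\to\operatorname{Sym}^2(K/R)\big),\qquad k=\operatorname{rank}S=\tbinom{j+1}2+j(i-j).$$
From now on $x=(x_1,\dots,x_i)$ denotes the Chern roots of $K^*$. Taking $K$ universal, so that the $x_a$ are indeterminates, define integers $g_{\nu\mu}$ by
$$\tau_*s_\nu(S^*)=\sum_{\ell(\mu)\le i}g_{\nu\mu}\,s_\mu(x). \tag{3}$$
This identity then holds for every $K$ of rank $i$.

**Proposition 2.** *If $h\ge1$, then*
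$$[\Sigma^{i,j}]=\sum_{\nu\subset h^k}\ \sum_{\ell(\mu)\le i}g_{\nu\mu}\;\Delta_{(h+\mu_1,\dots,h+\mu_i,\ h-\nu_k,\dots,h-\nu_1)}(B-A). \tag{4}$$

*Proof.* Suppose first that $n\ge i$.

*The resolution.* Let $X$ be the tower of three Grassmann bundles parametrizing subspaces
$$K\subset A,\qquad R\subset K,\qquad N\subset (A/K)\oplus S$$
of dimensions $i$, $j$ and $k$. Define $Z\subset X\times J$ by two conditions: $\alpha_1$ vanishes on $K$, and the resulting map $\alpha_1+\alpha_2:(A/K)\oplus S\to B$ vanishes on $N$.

Thus $Z$ is obtained from the bundle $X\times J$ by taking the kernel of a surjection onto $K^*\otimes B$, and then the kernel of a surjection onto $N^*\otimes B$. So $Z$ is a vector subbundle. In particular it is irreducible, and its class is $e(K^*\otimes B)\,e(N^*\otimes B)$.

Consider the open subset of $Z$ where the inclusion $K\subset\ker\alpha_1$ is an equality. There $A/K\to B$ is injective, so $N$ meets $A/K$ trivially and projects isomorphically onto $S$. It follows that $\alpha_2(S)\subset\operatorname{im}\alpha_1$, that is, $R\subset\operatorname{rad}\alpha$. Equality here is again an open condition. Hence the preimage of $\Sigma^{i,j}$ is open in $Z$.

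Each $\alpha\in\Sigma^{i,j}$ has exactly one preimage, namely
$$K=\ker\alpha_1,\qquad R=\operatorname{rad}\alpha,\qquad N=\ker\big((A/K)\oplus S\to B\big).$$
Also $\Sigma^{i,j}$ is nonempty. Indeed, take $\alpha_1$ of rank $n-i$, a vector $v\notin\operatorname{im}\alpha_1$ (possible as $h\ge1$), and let $\alpha_2$ be $v$ times a symmetric form whose restriction to $\ker\alpha_1$ has rank $i-j$.

The proper map $Z\to J$ is therefore birational onto $\overline{\Sigma^{i,j}}$, and
$$[\Sigma^{i,j}]=\int_X e(K^*\otimes B)\,e(N^*\otimes B). \tag{5}$$

*The push-forward.* We forget $N$, $R$ and $K$ in turn. Put $W=B-A/K$. The bundle $(A/K)\oplus S$ has rank $n-i+k$, and $p-(n-i+k)+k=h$. By Lemma 1, forgetting $N$ turns $e(N^*\otimes B)$ into $\Delta_{h^k}(W-S)$. The entries of this determinant are
$$c_{h-a+b}(W-S)=\sum_{m=0}^{h+k-1}c_{h+k-a-m}(W)\,c_{m-k+b}(-S).$$
Apply Cauchy–Binet, writing the $k$ chosen values of $m$ as $\nu_l+k-l$ with $\nu\subset h^k$. The second minor is $\Delta_\nu(-S)=s_\nu(S^*)$. The first is $\det[c_{h-\nu_l+l-a}(W)]_{a,l}$. Transposing it and reversing both its rows and its columns, we get
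$$\Delta_{h^k}(W-S)=\sum_{\nu\subset h^k}\Delta_{(h-\nu_k,\dots,h-\nu_1)}(W)\;s_\nu(S^*). \tag{6}$$
Forgetting $R$ replaces $s_\nu(S^*)$ by $\sum_\mu g_{\nu\mu}s_\mu(K^*)$, by (3). Forgetting $K$ then gives (4), by Lemma 1.

If $n<i$, then $\Sigma^{i,j}$ is empty, and the right side of (4) vanishes too. To see this, add a trivial bundle of rank $i-n$ to both $A$ and $B$. Lemma 1 with $K=A$ shows that each term is a multiple of $e(A^*\otimes B)$, which is zero because $A^*\otimes B$ now has a trivial summand. ∎

Every index sequence in (4) is a partition. It remains to compute $g_{\nu\mu}$ when $j=1$ or $h=1$.

## 4. Proof of the Theorem

For power series $f_a(z)=\sum_mf_{a,m}z^m$ with $1\le a\le i$, Cauchy–Binet and (2) give
$$\frac{\det[f_a(x_b)]}{\prod_{a<b}(x_a-x_b)}=\sum_{\ell(\mu)\le i}\det[f_{a,\,\mu_b+i-b}]\;s_\mu(x).$$
Take $f_a=(1+z)^{\lambda_a+i-a}$, and then $f_a=(1+z)^{\lambda_a+i-a}/(1-z)$. The Vandermonde denominator is invariant under translation, and $(1+z)^N/(1-z)=\sum_m{N\brace m}z^m$. Therefore
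$$s_\lambda(1+x_1,\dots,1+x_i)=\sum_\mu E_{\lambda/\mu}(i)\,s_\mu(x), \tag{7}$$
$$\frac{s_\lambda(1+x_1,\dots,1+x_i)}{\prod_a(1-x_a)}=\sum_\mu F_{\lambda/\mu}(i)\,s_\mu(x). \tag{8}$$

### Nonnegativity

The derivation $\partial=\sum_a\partial/\partial x_a$ kills the Vandermonde determinant. By (2), it sends $s_\lambda(x)$ to a nonnegative combination of the $s_\mu(x)$ with $\mu$ obtained from $\lambda$ by removing one box. The left side of (7) is $\exp(\partial)s_\lambda(x)$. Hence $E_{\lambda/\mu}(i)\ge0$, and it vanishes unless $\mu\subset\lambda$. Pieri's rule and (8) then give $F_{\lambda/\mu}(i)\ge0$.

### Part (b)

Let $j=1$ and $h\ge1$. Then $k=i$ and $S=R\otimes K$. The Chern roots of $S^*$ are $t+x_a$, where $t=c_1(R^*)$.

By (1), $\tau_*t^m$ is the part of degree $m-i+1$ of $\prod_a(1-x_a)^{-1}$. Since $s_\nu(t+x_1,\dots,t+x_i)$ is homogeneous in $(t,x)$, its push-forward is the part of degree $|\nu|-i+1$ of the series (8) with $\lambda=\nu$. Thus
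$$g_{\nu\mu}=\begin{cases}F_{\nu/\mu}(i)&\text{if }|\nu|-|\mu|=i-1,\\ 0&\text{otherwise.}\end{cases}$$
The conjugate of $(h^i+\mu,\ h-\nu_i,\dots,h-\nu_1)$ is $(i^h+\complement\widetilde\nu,\widetilde\mu)$. So (4) is formula (b).

If $h=0$, then $\operatorname{rad}\alpha=\ker\alpha_1$ whenever $\dim\ker\alpha_1=i$. So $\Sigma^{i,1}$ is dense for $i=1$ and empty for $i>1$. The sum in (b) is accordingly $1$ or $0$. ∎

### Part (a)

**Lemma 3.** *For $0\le j\le i$ we have $\tau_*e(S^*)=2^js_\delta(x)$.*

*Proof.* We use induction on $j$, for all $i$ at once. The case $j=0$ is trivial.

For $j\ge1$, consider the bundle of flags $L\subset R\subset K$ with $L$ a line, and put $t=c_1(L^*)$. This is both $\mathbb P(R)$ over $\operatorname{Gr}_j(K)$ and $\operatorname{Gr}_{j-1}(K/L)$ over $\mathbb P(K)$. It carries the exact sequence
$$0\to L\otimes K\to R\cdot K\to (R/L)\cdot(K/L)\to0.$$
Push $t^{j-1}e(S^*)$ down to the base in both ways. Use (1) on $\mathbb P(R)$ and the induction hypothesis on $\operatorname{Gr}_{j-1}(K/L)$. With $\pi$ the projection of $\mathbb P(K)$, this gives
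$$\tau_*e(S^*)=2^{j-1}\,\pi_*\Big(t^{j-1}\prod_a(t+x_a)\cdot\Delta_{(j-1,\dots,1)}(-K/L)\Big).$$
Adding the relation $\prod_a(t-x_a)=0$, we have
$$\prod_a(t+x_a)=2\sum_{0\le 2q\le i}c_{2q}(K^*)\,t^{i-2q}.$$
Lemma 1 for lines, with $A=K$ and $B=0$, now yields
$$\tau_*e(S^*)=2^j\sum_{0\le 2q\le i}c_{2q}(K^*)\,\Delta_{(j-2q,\ j-1,\dots,1)}(-K).$$
The first row of this $j\times j$ determinant is $\big(c_{j-2q-1+b}(-K)\big)_{b=1}^j$. It equals row $q+1$ if $1\le q<j$, and it is zero if $q\ge j$. Only the term $q=0$ survives, and it is $2^js_\delta(x)$. ∎

Apply Lemma 3 to $K\otimes M^*$, where $M$ is a universal line bundle and $u=c_1(M)$. The Grassmann bundle is unchanged, $x_a$ becomes $u+x_a$, and $S^*$ becomes $S^*\otimes M^{2}$. By (7) and homogeneity,
$$\sum_{q=0}^k(2u)^{k-q}\,\tau_*c_q(S^*)=2^j\sum_{\mu\subset\delta}u^{|\delta|-|\mu|}\,E_{\delta/\mu}(i)\,s_\mu(x). \tag{9}$$

Now let $h=1$. The partitions $\nu$ in (4) are the columns $1^q$ with $0\le q\le k$, and $s_{1^q}(S^*)=c_q(S^*)$. Compare powers of $u$ in (9). Only partitions $\mu\subset\delta$ occur. Each occurs for exactly one $q$, given by $k-q=|\delta|-|\mu|$, with coefficient
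$$g_{1^q,\mu}=2^{\,j-|\delta|+|\mu|}E_{\delta/\mu}(i)=2^{|\mu|-j(j-1)/2}E_{\delta/\mu}(i).$$
Up to trailing zeros, the corresponding index in (4) is $(1^i+\mu,\ 1^{|\delta|-|\mu|})$. Its conjugate is $(d-|\mu|,\widetilde\mu)$. So (4) is formula (a). ∎

## References

[DP] L. Darondeau and P. Pragacz, *Universal Gysin formulas for flag bundles*, Internat. J. Math. 28 (2017); arXiv:1510.07852.

[FK] L. M. Fehér and B. Kőműves, *On second order Thom–Boardman singularities*, Fund. Math. 191 (2006), 249–264; arXiv:math/0501498. Numbering follows the arXiv text.

[FM] L. M. Fehér and Á. K. Matszangosz, *Thom series in negative relative codimension*, arXiv:2609.00268.

[FR] L. M. Fehér and R. Rimányi, *Thom series of contact singularities*, Ann. of Math. 176 (2012), 1381–1426; arXiv:0809.2925.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[HT] J. Harris and L. W. Tu, *On symmetric and skew-symmetric determinantal varieties*, Topology 23 (1984), 71–84.

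[JLP] T. Józefiak, A. Lascoux and P. Pragacz, *Classes of determinantal varieties associated with symmetric and skew-symmetric matrices*, Math. USSR Izv. 18 (1982), 575–586.

[Ka] M. Kazarian, *Non-associative Hilbert scheme and Thom polynomials*, arXiv:1712.09270.

[Kő] B. Kőműves, *On computing Thom polynomials*, PhD thesis, Central European University, 2010.

[La1] A. Lascoux, *Classes de Chern d'un produit tensoriel*, C. R. Acad. Sci. Paris 286 (1978), 385–387.

[La2] A. Lascoux, *Symmetric Functions and Combinatorial Operators on Polynomials*, CBMS 99, Amer. Math. Soc., 2003.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Pr] P. Pragacz, *Enumerative geometry of degeneracy loci*, Ann. Sci. École Norm. Sup. 21 (1988), 413–454.

[PW] P. Pragacz and A. Weber, *Positivity of Schur function expansions of Thom polynomials*, Fund. Math. 195 (2007), 85–95.

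[Ro] F. Ronga, *Le calcul des classes duales aux singularités de Boardman d'ordre deux*, Comment. Math. Helv. 47 (1972), 15–35.
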